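\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\E{{\sf E}}
\renewcommand\P{{\sf P}}
\newcommand\one{\mathbf{1}}
\newcommand\n{{\sf n}}
\newcommand\eps{\varepsilon}
\newcommand\sg[1]{^{\langle #1\rangle}}

\title{Necessary and sufficient conditions for the localisability of\\ multistable Ferguson - Klass - LePage series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Le Gu\'evel and L\'evy V\'ehel built multistable processes by letting the index $\alpha$ of a Ferguson - Klass - LePage series depend on time, and gave sufficient conditions for their localisability with an exponent $h<1$. We give necessary and sufficient conditions, for every $h>0$ and with no regularity assumption on $\alpha$ or on the kernel, and we determine the local forms. At a point where the process does not vanish, $\alpha$ must have one-sided derivatives of order $h$, and the local form is stable exactly when both are zero. The remaining condition concerns a single explicit stable process. Strong localisability at such a point $u$ reduces to the same stable process when $\alpha(u)<1$. For $\alpha(u)\geq1$ it does so under a boundedness condition that cannot be omitted. As an application, we prove a conjecture of the same authors on the pointwise H\"older exponent of multistable L\'evy motion.
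\end{abstract}

\section{Introduction}

This article is concerned with the local structure of processes whose index of stability changes with time. Such multistable processes serve as models for signals in which the intensity of jumps is not constant. They were introduced by Falconer and L\'evy V\'ehel \cite{FLV} through sums over Poisson processes, and by Le Gu\'evel and L\'evy V\'ehel \cite{LGLV} through Ferguson - Klass - LePage series. Our aim is to decide exactly when they have a tangent process.

\medskip

Fix $u\in\R$ and $h>0$. For any process $Y$, write
\[
Y_r(t)=\frac{Y(u+rt)-Y(u)}{r^h}\qquad(r>0).
\]
Following \cite{Fal1,Fal2}, $Y$ is {\it $h$-localisable} at $u$ if $Y_r$ converges in finite dimensional distributions, as $r\downarrow0$, to a non-zero process $Y'_u$, the {\it local form}. It is {\it strongly} $h$-localisable if it also has a c\`adl\`ag version near $u$ and the convergence holds in law in the Skorokhod space $D(\R)$.

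The construction of \cite{LGLV} is the following. Let $(E,\mathcal E,m)$ be a $\sigma$-finite measure space, and let $\varrho>0$ be such that $m(dx)/\varrho(x)$ is a probability. Take three independent sequences: the arrival times $\Gamma_i$ of a unit rate Poisson process, i.i.d.\ points $V_i$ with law $m/\varrho$, and i.i.d.\ symmetric signs $\gamma_i$. Given functions $\alpha:\R\to[\alpha_-,\alpha_+]\subset(0,2)$ and $b:\R\to\R$, and kernels $f(t,v,\cdot)\in L^{\alpha(v)}(m)$, put
\begin{equation}\label{field}
X(t,v)=b(v)C_{\alpha(v)}^{1/\alpha(v)}\sum_{i\geq1}\gamma_i\Gamma_i^{-1/\alpha(v)}\varrho(V_i)^{1/\alpha(v)}f(t,v,V_i),\qquad Y(t)=X(t,t),
\end{equation}
where $C_\beta=(\int_0^\infty x^{-\beta}\sin x\,dx)^{-1}$. The main theorem of \cite{LGLV}, in its 2009 preprint form, reads as follows. The finite measure case corresponds to a constant $\varrho$.

\begin{theo}[\cite{LGLV}]\label{old}
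Let $\alpha$ and $b$ be $C^1$, and let $X(\cdot,u)$ be $h$-localisable at $u$ with $0<h<1$. Suppose that, for $t,w$ in a neighbourhood $U$ of $u$ and almost all $x$, $f(t,w,x)$ is differentiable in $w$, and that
\begin{equation}\label{oldcond}
\sup_{t\in U}\int_E\sup_{w\in U}|g(t,w,x)|^{\alpha(w)}\,m(dx)<\infty
\end{equation}
for each of the functions $g=f,\ \partial_wf,\ f\log|f|,\ f\log\varrho$. Then $Y$ is $h$-localisable at $u$, with the same local form as $X(\cdot,u)$.
\end{theo}

The other general criteria that we know of are also only sufficient. Those of \cite[Section 9]{FLV} and \cite{FLGLV} use H\"older conditions of some order $\eta>h$, and kernels in $L^p\cap L^q$ with $p<\alpha(u)<q$. Their strong versions leave out $\alpha(u)=1$, as is pointed out in \cite{FLGLV}. Moments of increments and H\"older exponents are studied in \cite{LGLV2}, and moduli of continuity in \cite{BL}. It is also known that the variation of $\alpha$ can dominate: for smooth $\alpha$ with $\alpha(u)<1$ and $\alpha'(u)\neq0$, multistable L\'evy motion has a linear local form \cite[Theorem 9.4]{FLV}. The series differentiated in $\alpha$, which is responsible for this, appears again in the semimartingale decomposition of \cite{LGLVL}.

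\medskip

We do not compare $Y$ with $X(\cdot,u)$. Instead we send the kernel of each $Y(v)$ into $L^{\alpha(u)}$ by the Mazur map \cite{Maz}, that is, by a signed power. This defines an $\alpha(u)$-stable process $Z$. The law of $Y(v)-Z(v)$ depends on the kernel only through its norm, so no further integrability is needed. We then prove that, when $Y(u)\ne0$, $Y_r$ converges if and only if the two limits
\[
\lim_{s\downarrow0}s^{-h}\bigl(\alpha(u\pm s)-\alpha(u)\bigr)
\]
exist and $Z_r$ converges, jointly with $Z(u)$ if one of these limits is not zero. The main point in the proof of necessity is that the law of the local form determines the contributions of $\alpha$ and of $Z$ separately. This comes from a deconvolution with an explicit kernel.

Section \ref{not} fixes the notation. The criterion is proved in section \ref{main} when $Y(u)\neq0$, and in section \ref{van} when $Y(u)=0$. Section \ref{transfer} deduces the sharp form of Theorem \ref{old}. Section \ref{strong} deals with strong localisability. Section \ref{ex} treats multistable L\'evy motion, including the conjecture of \cite{LGLV2}, and linear multistable multifractional motion.

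As in \cite{LGLV}, all processes are symmetric. Integrals with respect to the multistable measures of \cite{FL} form a different family, which is not considered here.

\section{Notations}\label{not}

Unless otherwise stated, $\alpha$, $b$ and $f$ in (\ref{field}) are arbitrary; they need not even be measurable in the time variables. We write
\[
a=\alpha(u),\qquad z\sg{p}={\rm sign}(z)|z|^p,\qquad \|G\|_p=\Bigl(\int|G|^p\,dm\Bigr)^{1/p},
\]
and $K$ denotes a positive constant whose value may vary. We refer to \cite{ST} for stable laws.

The points $P_i=(V_i,\Gamma_i/\varrho(V_i))$ form a Poisson process on $E\times(0,\infty)$ with intensity $\n(dx,dy)=m(dx)\,dy$. If $\mathcal N(\varphi):=\int\min(1,\varphi^2)\,d\n$ is finite, then $J(\varphi)=\sum_i\gamma_i\varphi(P_i)$ converges almost surely, and
\[
\E e^{iJ(\varphi)}=\exp\Bigl(-\int(1-\cos\varphi)\,d\n\Bigr).
\]
In particular, $\mathcal N(\varphi_j)\to0$ implies $J(\varphi_j)\to0$ in probability. For $G\in L^\beta(m)$, $0<\beta<2$, the variable $I_\beta(G)=J(y^{-1/\beta}G(x))$ satisfies
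\begin{equation}\label{cf}
\E e^{i\theta I_\beta(G)}=\exp\bigl(-|\theta|^\beta\|G\|_\beta^\beta/C_\beta\bigr).
\end{equation}
Let $\Lambda(dz)=az^{-a-1}dz$ on $(0,\infty)$. For $g\geq0$ with $g(0)=0$, a change of variable in $y$ gives
\begin{equation}\label{radial}
\int g\bigl(y^{-1/a}|G(x)|\bigr)\,d\n=\|G\|_a^a\int g\,d\Lambda .
\end{equation}

Let $\mathcal M_n$ be the set of finite symmetric measures on the unit sphere of $\R^n$, with the weak topology. Its subsets of bounded mass are relatively compact. For $\sigma\in\mathcal M_n$, let $\nu_\sigma$ be the image of $\sigma\otimes\Lambda$ under $(\xi,z)\mapsto z\xi$. If ${\bf G}\in L^a(m)^n$, the {\it spectral measure} $\sigma$ of the vector $I_a({\bf G})$ is the symmetrised image of $|{\bf G}|^am$ under ${\bf G}/|{\bf G}|$. Then $\nu_\sigma$ is the symmetrised image of $\n$ under $y^{-1/a}{\bf G}$, away from the origin, and $I_a({\bf G})$ has exponent $C_a^{-1}\int|\langle\theta,\xi\rangle|^a\,d\sigma$. Here {\it exponent} means minus the logarithm of the characteristic function. The law determines $\sigma$, and convergence in law of such vectors is equivalent to convergence in $\mathcal M_n$.

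\medskip

Set $F_{t,v}=b(v)C_{\alpha(v)}^{1/\alpha(v)}f(t,v,\cdot)$, so that $X(t,v)=I_{\alpha(v)}(F_{t,v})$. Define
\[
G_v=F_{v,v}\sg{\alpha(v)/a}\in L^a(m),\qquad \psi_v=y^{-1/a}G_v,\qquad \delta_v=\frac a{\alpha(v)}-1 .
\]
The {\it stable companion} of $Y$ at $u$ is the $a$-stable process
\[
Z(v)=I_a(G_v)=J(\psi_v).
\]
Let $\phi_\delta(z)=(z\sg{1+\delta}-z)/\delta$ for $\delta\neq0$, and $\phi_0(z)=z\log|z|$, with $\phi_0(0)=0$. Since $Y(v)=J(\psi_v\sg{1+\delta_v})$, we have the exact decomposition
\begin{equation}\label{dec}
Y(v)=Z(v)+\delta_vW(v),\qquad W(v)=J\bigl(\phi_{\delta_v}(\psi_v)\bigr).
\end{equation}
By (\ref{radial}), $W(v)$ is always well defined.

\section{A criterion for localisability in the non-vanishing kernel case}\label{main}

We write points of $\R^{1+n}$ as $(w_0,w)$, or $(\xi_0,\xi)$ on the sphere. For $\sigma\in\mathcal M_{1+n}$ and $c,\theta\in\R^n$, put
\[
\Psi_{\sigma,c}(\theta)=\int\bigl(1-\cos\langle\theta,\,w+c\,w_0\log|w_0|\rangle\bigr)\,\nu_\sigma(dw_0,dw).
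\]
The integral in the radial variable is continuous in $(\xi_0,\xi,c)$ by dominated convergence. Hence $\Psi_{\sigma,c}(\theta)$ is continuous in $(\sigma,c)$.

\begin{theo}\label{thmain}
Let $h>0$ and $F_{u,u}\neq0$ in $L^a(m)$. Then $Y_r$ converges in finite dimensional distributions if and only if the following two conditions hold.
\begin{itemize}
\item {\rm(L1)} The limits $\displaystyle\kappa_\pm=\lim_{s\downarrow0}\frac{\alpha(u\pm s)-\alpha(u)}{s^h}$ exist and are finite.
\item {\rm(L2)} $Z_r$ converges in finite dimensional distributions to a process $Z'_u$, possibly zero. If $(\kappa_+,\kappa_-)\neq(0,0)$, it converges jointly with $Z(u)$.
\end{itemize}
Suppose that they hold, and put $\kappa(t)=\kappa_\pm|t|^h$ for $\pm t\geq0$. If $\kappa\equiv0$, the limit is $Z'_u$. Otherwise the limit $Y'_u$ is given by
\begin{equation}\label{form}
\E\exp\Bigl(i\sum_{j=1}^n\theta_jY'_u(t_j)\Bigr)=\exp\bigl(-\Psi_{\sigma,c}(\theta)\bigr),
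\end{equation}
where $c_j=-\kappa(t_j)/a$ and $\sigma$ is the spectral measure of the limit law of $(Z(u),Z_r(t_1),\dots,Z_r(t_n))$. In this case $Y'_u(t)$ is non-zero and not stable whenever $\kappa(t)\neq0$.
\end{theo}

Thus $Y$ is $h$-localisable at $u$ if and only if (L1) and (L2) hold and $\kappa$, $Z'_u$ are not both zero. By (\ref{cf}), (L2) is a deterministic condition. It says that
\[
\Bigl\|\theta_0G_u+r^{-h}\sum_{j=1}^n\theta_j(G_{u+rt_j}-G_u)\Bigr\|_a
\]
has a finite limit for all choices of the $\theta_j$ and $t_j$, where only $\theta_0=0$ is required if $\kappa\equiv0$.

\medskip

\noindent{\it Proof.} The proof has four steps. The first shows how to recover $c$ and $\sigma$ from $\Psi_{\sigma,c}$. The second shows that the two terms in (\ref{dec}) cannot cancel. The last two prove sufficiency and necessity.

\medskip

{\bf First step: recovering $c$ and $\sigma$.}

\begin{lem}\label{ident}
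Let $\sigma\in\mathcal M_{1+n}$, $c\in\R^n$ and $M(\sigma)=\int|\xi_0|^a\,d\sigma$.

{\rm(a)} As $s\to+\infty$, $s^{-a}e^{as}\Psi_{\sigma,c}(e^{-s}\theta)\to M(\sigma)|\langle\theta,c\rangle|^a/C_a$.

{\rm(b)} If $c\neq0$ and $\Psi_{\sigma,c}=\Psi_{\sigma',c}$, then $\sigma=\sigma'$.
\end{lem}

\begin{proof}
(a) Rescale $(w_0,w)$ by the factor $se^{-s}$. By homogeneity of $\nu_\sigma$, the left side equals
\[
\int\Bigl(1-\cos\bigl(s^{-1}\langle\theta,\,w+c\,w_0(\log|w_0|+s-\log s)\rangle\bigr)\Bigr)\,d\nu_\sigma .
\]
By dominated convergence this tends to $\int(1-\cos(\langle\theta,c\rangle w_0))\,d\nu_\sigma$, which is the stated value.

(b) Fix $\theta$ with $\langle\theta,c\rangle=1$. By uniqueness of the L\'evy measure, $t\mapsto\Psi_{\sigma,c}(t\theta)$ determines
\[
Q(s)=e^{as}\,\nu_\sigma\bigl\{\,\bigl|\langle\theta,w\rangle+w_0\log|w_0|\bigr|>e^s\bigr\},\qquad s\in\R .
\]
Let $A=\int_{\{\xi_0=0\}}|\langle\theta,\xi\rangle|^a\,d\sigma$, and let $\mu$ be the image of $|\xi_0|^a\sigma$ under $\langle\theta,\xi\rangle/\xi_0$. The measure $\mu$ is finite and has a finite moment of order $a$. The substitution $z|\xi_0|=e^sz'$ gives
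\begin{equation}\label{conv}
Q(s)=A+\int k(s+q)\,\mu(dq),\qquad k(s)=\Lambda\{z:\ z|s+\log z|>1\}.
\end{equation}
The last set is contained in $\{z>1\}\cup\{z|s|>1/2\}$, so $k(s)\leq1+|2s|^a$.

We compute the Fourier transform of the tempered distribution $k$. Putting $x=s+\log z$, we get $k=k_++k_-$ with
\[
k_\pm(s)=ae^{as}\int_{\pm x>0}\one_{\{|x|e^x>e^s\}}\,e^{-ax}\,dx .
\]
For $\zeta=i\tau\mp\eps$ with $0<\eps<a$, Fubini's theorem and Euler's integral give
\[
\int k_\pm(s)e^{\zeta s}\,ds=\frac a{a+\zeta}\int_{\pm x>0}|x|^{a+\zeta}e^{\zeta x}\,dx=a\,\Gamma(a+\zeta)\,(\mp\zeta)^{-a-1-\zeta}.
\]
Now $k_+(s)\leq e^{as}$, and $k_-(s)=0$ for $s>0$. So $k_+(s)e^{-\eps s}+k_-(s)e^{\eps s}$ is at most $1+k(s)$, and tends to $k$ as a tempered distribution when $\eps\downarrow0$. Consequently, on $\R\setminus\{0\}$,
\[
\hat k(\tau)=2a\,\Gamma(a+i\tau)\,|\tau|^{-a-1-i\tau}\cos\Bigl(\frac\pi2(a+1+i\tau)\Bigr).
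\]
This function is smooth there. It has no zero, since the zeros of the cosine are real.

Any $g$ with $\hat g\in C_c^\infty(\R\setminus\{0\})$ can therefore be written $g=k*\chi$, where $\chi$ is a Schwartz function with zero integral. By (\ref{conv}), $\int g\,d\mu=\int Q(s)\chi(-s)\,ds$. Thus $Q$ determines $\hat\mu$ off the origin, hence $\mu$, hence $A$. It then determines
\[
\int|\theta_0\xi_0+\langle\theta,\xi\rangle|^a\,d\sigma=A+\int|\theta_0+q|^a\,\mu(dq)\qquad(\theta_0\in\R).
\]
By homogeneity and continuity, the left side is determined for all $(\theta_0,\theta)\in\R^{1+n}$, and so is $\sigma$.
\end{proof}

{\bf Second step: absence of cancellation.}

\begin{lem}\label{nocancel}
{\rm(a)} Along any sequence of points $v$ for which $\delta_v\to0$ and $G_v\to G_u$ in $L^a$, we have $W(v)\to W(u)$ in probability. This holds also when $G_u=0$.

{\rm(b)} Let $G_u\neq0$, and let $G'_v\to G_u$ in $L^a$ as $v\to u$. Put
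\[
\Delta_v=Y(v)-I_a(G'_v),\qquad d_v=|\delta_v|+\|G_v-G'_v\|_a .
\]
If $\Delta_v=O_\P(|v-u|^h)$ as $v\to u$, then $d_v=O(|v-u|^h)$. The same holds with $o$ in place of $O$.
\end{lem}

\begin{proof}
(a) Fix $0<\eta<1-a/2$. For $|\delta|\leq\eta$ and $0<z\leq1$ we have $|\phi_\delta(z)|\leq z^{1-\eta}|\log z|$, and this bound is square integrable for $\Lambda$ on $(0,1]$. By (\ref{radial}) and dominated convergence,
\begin{equation}\label{small}
\mathcal N\bigl(\phi_{\delta_v}(\psi_v)-\phi_0(\psi_v)\bigr)\to0\quad\mbox{and}\quad\mathcal N\bigl(\delta_v\phi_{\delta_v}(\psi_v)\bigr)\to0
\end{equation}
as soon as $\delta_v\to0$ and $\|G_v\|_a$ is bounded.

It remains to show that $\mathcal N(\phi_0(\psi_v)-\phi_0(\psi_u))\to0$. Passing to a subsequence, we may assume that $G_v\to G_u$ almost everywhere. The integrand then tends to $0$ almost everywhere, and is at most
\[
2\min\bigl(1,\phi_0(\psi_v)^2\bigr)+2\min\bigl(1,\phi_0(\psi_u)^2\bigr).
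\]
These bounds converge almost everywhere, and by (\ref{radial}) their integrals converge to the integral of their limit. The generalised dominated convergence theorem concludes.

(b) If either assertion fails, there is a sequence $v\to u$ along which $d_v>0$ and $\Delta_v/\min(1,d_v)\to0$ in probability. We argue along this sequence. First, $Y(v)\to I_a(G_u)$ in probability, so by (\ref{cf})
\[
|\theta|^{\alpha(v)}\|G_v\|_a^a/C_{\alpha(v)}\to|\theta|^a\|G_u\|_a^a/C_a\qquad(\theta\in\R).
\]
As $G_u\neq0$, this forces $\delta_v\to0$ and $\|G_v\|_a\to\|G_u\|_a$. By (\ref{small}), $I_a(G_v-G'_v)=\Delta_v-\delta_vW(v)$ tends to $0$ in probability. Hence $d_v\to0$, and (a) applies.

Along a subsequence, $\delta_v/d_v$ tends to some $c$, and then
\[
I_a\bigl((G_v-G'_v)/d_v\bigr)\to-cW(u)\quad\mbox{in probability.}
\]
If $c=0$ this is impossible, because $\|G_v-G'_v\|_a/d_v\to1$. If $c\neq0$, it shows that $W(u)$ is symmetric $a$-stable. But $W(u)$ has exponent $\Psi_{\sigma,1}$, where $\sigma$ is the spectral measure of $(Z(u),0)$. By Lemma \ref{ident}(a), this exponent is equivalent to $K|\theta|^a|\log|\theta||^a$ at $0$, a contradiction.
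\end{proof}

{\bf Third step: sufficiency.}

\smallskip

Assume for the moment only that
\begin{equation}\label{bigO}
|\delta_v|+\|G_v-G_u\|_a=O(|v-u|^h).
\end{equation}
Fix $t_1,\dots,t_n$. Let $c_r=(r^{-h}\delta_{u+rt_j})_j$, and let $\sigma_r$ be the spectral measure of $(Z(u),Z_r(t_1),\dots,Z_r(t_n))$. By (\ref{bigO}), $(\sigma_r,c_r)$ stays in a compact set for small $r$. Also $M(\sigma_r)=\|G_u\|_a^a$. By (\ref{dec}) and Lemma \ref{nocancel}(a),
\begin{equation}\label{expand}
(Y_r(t_j))_j=(Z_r(t_j))_j+c_rW(u)+o_\P(1),
\end{equation}
and the vector $(Z_r(t_j))_j+c_rW(u)$ has exponent $\Psi_{\sigma_r,c_r}$.

Now (L1) and (L2) imply (\ref{bigO}), and $c_r\to(-\kappa(t_j)/a)_j$. If $\kappa\equiv0$, (\ref{expand}) shows that $Y_r$ converges to $Z'_u$. Otherwise $\sigma_r$ converges, and the continuity of $\Psi$ gives (\ref{form}). If $\kappa(t)\neq0$, Lemma \ref{ident}(a) shows that the exponent of $Y'_u(t)$ is not a multiple of a power of $|\theta|$.

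\medskip

{\bf Fourth step: necessity.}

\smallskip

Suppose that $Y_r$ converges. Then $Y(v)-Y(u)=O_\P(|v-u|^h)$, and Lemma \ref{nocancel}(b) with $G'_v=G_u$ gives (\ref{bigO}). By (\ref{expand}), all limit points $(\sigma,c)$ of $(\sigma_r,c_r)$ yield the same function $\Psi_{\sigma,c}$. They also have the same value $M(\sigma)>0$. By Lemma \ref{ident}(a) they yield the same function $|\langle\cdot,c\rangle|$, so $c$ is unique up to sign.

We next rule out oscillation of the sign. Let $q(r)=r^{-h}\delta_{u+r}$. Taking $(t_1,t_2)=(1,t)$, we see that $q(r)q(rt)$ converges for every $t>0$. In particular $|q(r)|$ has a limit, and $q$ converges if this limit is $0$. Otherwise $e(r)={\rm sign}\,q(r)$ equals $\pm1$ for small $r$, and $e(r)e(rt)$ has a limit $\omega(t)=\pm1$. Since $\omega$ is multiplicative, $\omega(t)=\omega(\sqrt t)^2=1$. Choose $r_0$ such that $e(r/2)=e(r)\neq0$ on $(0,r_0]$. For $r\leq r_0$,
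\[
e(r)e(r_0)=e(2^{-j}r)\,e(2^{-j}r_0)\to\omega(r/r_0)=1\qquad(j\to\infty).
\]
So $e$ is constant on $(0,r_0]$, and $q$ converges. The same argument applies to the left of $u$. This proves (L1).

If $\kappa\equiv0$, (L2) follows from (\ref{expand}). If not, include $1$ and $-1$ among the $t_j$. Then $c_r\to c\neq0$, and by Lemma \ref{ident}(b) the family $\sigma_r$ has a single limit point. This is (L2). \qed

\medskip

\noindent{\bf Remark.} If $h<1$ and $\kappa\not\equiv0$, then $\alpha$ has an infinite one-sided derivative at $u$. By the Denjoy - Young - Saks theorem \cite[Chapter IX]{Saks}, such points form a null set for any function $\alpha$. So, at almost every $u$ with $F_{u,u}\neq0$, a local form of exponent $h<1$ can only be $\alpha(u)$-stable.

\section{A criterion for localisability in the vanishing kernel case}\label{van}

When $Y(u)=0$, which happens at $u=0$ in the usual examples, (L1) is no longer necessary. The companion has to be renormalised. Put
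\[
\tilde Z(v)=|v-u|^{h(1-\alpha(v)/a)}Z(v)\quad(v\neq u),\qquad\tilde Z(u)=0 .
\]

\begin{theo}\label{thvan}
Let $h>0$ and $F_{u,u}=0$. Then $Y_r$ converges in finite dimensional distributions if and only if the following two conditions hold.
\begin{itemize}
\item {\rm(V1)} $\tilde Z_r$ converges in finite dimensional distributions to a process $\tilde Z'_u$.
\item {\rm(V2)} $\lim_{s\downarrow0}\alpha(u\pm s)$ exists for each sign such that $\tilde Z'_u(\pm1)\neq0$.
\end{itemize}
The limit is zero if and only if $\tilde Z'_u$ is. It equals $\tilde Z'_u$ if $\alpha$ is continuous at $u$.
\end{theo}

\begin{proof}
Fix non-zero $t_1,\dots,t_n$, and let $v_j=u+rt_j$ and $\beta_r=(\alpha(v_j))_j$. Let $\sigma_r$ be the spectral measure of the vector with coordinates
\[
|t_j|^{-h}\tilde Z_r(t_j)=I_a\Bigl(\bigl(|v_j-u|^{-h}F_{v_j,v_j}\bigr)\sg{\alpha(v_j)/a}\Bigr).
\]
Then $(|t_j|^{-h}Y_r(t_j))_j$ has exponent $\Phi_{\sigma_r,\beta_r}$, where
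\[
\Phi_{\sigma,\beta}(\theta)=\int\Bigl(1-\cos\sum_j\theta_jw_j\sg{a/\beta_j}\Bigr)\,\nu_\sigma(dw).
\]
Since $2a/\alpha_+>a$, dominated convergence shows that $\Phi_{\sigma,\beta}(\theta)$ is continuous on $\mathcal M_n\times[\alpha_-,\alpha_+]^n$. Its $j$th marginal is
\begin{equation}\label{marg}
|\theta_j|^{\beta_j}M_j(\sigma)/C_{\beta_j},\qquad M_j(\sigma)=\int|\xi_j|^a\,d\sigma,
\end{equation}
and $\Phi_{\sigma,\beta}$ does not depend on $\beta_j$ when $M_j(\sigma)=0$.

Under (V1), $\sigma_r$ tends to some $\sigma$, and $M_j(\sigma)>0$ exactly when $\tilde Z'_u({\rm sign}\,t_j)\neq0$. By (V2), all limit points $\beta$ of $\beta_r$ give the same $\Phi_{\sigma,\beta}$. This proves convergence, identifies the limit, and gives the last two assertions.

Conversely, let $Y_r$ converge. By (\ref{marg}), the masses of the $\sigma_r$ are bounded, and for each $j$ either $M_j(\sigma_r)\to0$ or $\alpha(v_j)$ converges. Hence there is a fixed $\beta$ such that $\Phi_{\sigma,\beta}$ is the exponent of the limit for every limit point $\sigma$ of $\sigma_r$. The map $w\mapsto(w_j\sg{a/\beta_j})_j$ is an odd homeomorphism of $\R^n$, so uniqueness of the L\'evy measure determines $\nu_\sigma$. Thus $\sigma_r$ converges, and (V1) and (V2) follow.
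\end{proof}

\section{Transfer of localisability from the field to its diagonal}\label{transfer}

We return to the setting of Theorem \ref{old}, where one wants $Y$ to inherit the local form of $X(\cdot,u)$.

\begin{theo}\label{thtransfer}
Let $X(\cdot,u)$ be $h$-localisable at $u$, with $h>0$. Suppose that, as $v\to u$,
\begin{itemize}
\item {\rm(T1)} $\alpha(v)-\alpha(u)=o(|v-u|^h)$,
\item {\rm(T2)} $\bigl\|F_{v,v}\sg{\alpha(v)/\alpha(u)}-F_{v,u}\bigr\|_{\alpha(u)}=o(|v-u|^h)$.
\end{itemize}
Then
\begin{equation}\label{negl}
X(v,v)-X(v,u)=o_\P(|v-u|^h),
\end{equation}
and $Y$ is $h$-localisable at $u$ with local form $X'_u(\cdot,u)$.

Conversely, let $F_{u,u}\neq0$. Then (\ref{negl}) implies {\rm(T1)} and {\rm(T2)}. Moreover {\rm(T1)} is necessary for $Y$ to be $h$-localisable with local form $X'_u(\cdot,u)$.
\end{theo}

\begin{proof}
Localisability of $X(\cdot,u)$ gives $F_{v,u}\to G_u$ in $L^a$. By (\ref{dec}),
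\[
X(v,v)-X(v,u)=I_a(G_v-F_{v,u})+\delta_vW(v).
\]
Under (T1) and (T2), $W(v)\to W(u)$ in probability by Lemma \ref{nocancel}(a). This gives (\ref{negl}), and so the rescaled increments of $Y$ and of $X(\cdot,u)$ have the same limit. The converse assertions follow from Lemma \ref{nocancel}(b) with $G'_v=F_{v,u}$, and from Theorem \ref{thmain}, since $X'_u(\cdot,u)$ is stable.
\end{proof}

\begin{cor}
The hypotheses of Theorem \ref{old} imply {\rm(T1)} and {\rm(T2)}, even if the condition on $f\log\varrho$ is removed.
\end{cor}

\begin{proof}
(T1) is clear. Let $S_t(x)$ be the sum of the integrands in (\ref{oldcond}) for $g=f$, $\partial_wf$ and $f\log|f|$. Since $bC_\alpha^{1/\alpha}$ is $C^1$, $F=F_{t,w}(x)$ satisfies, for $t,w$ near $u$,
\[
|F|^{\alpha(w)}+|\partial_wF|^{\alpha(w)}+\bigl|F\log|F|\bigr|^{\alpha(w)}\leq KS_t(x).
\]
Take $\eta\in(h,1)$ and $q(w)=\alpha(w)/(a\eta)$, which exceeds $1$ near $u$. The map $(z,q)\mapsto z\sg q$ is $C^1$ for $q>1$, and
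\begin{align*}
\bigl|\partial_w(F\sg{q})\bigr|&\leq q|F|^{q-1}|\partial_wF|+|q'|\,|F|^q\bigl|\log|F|\bigr|\\
&\leq K\Bigl(|F|^q+|\partial_wF|^q+\bigl|F\log|F|\bigr|^q\Bigr)\leq KS_t^{1/(a\eta)}.
\end{align*}
Take $t=v$, apply the mean value theorem in $w$, and use that $z\mapsto z\sg\eta$ is $\eta$-H\"older. This gives $|G_v-F_{v,u}|\leq K|v-u|^\eta S_v^{1/a}$, and (T2) follows by integration.
\end{proof}

\noindent{\bf Remark.} For $|s-1|\leq\eps/2$ one has $|z\sg s-z|\leq K_\eps|s-1|(|z|^{1-\eps}+|z|^{1+\eps})$. So, if $\alpha$ is continuous at $u$ and $F_{v,v}$ stays bounded in $L^p\cap L^q$ for some $p<a<q$, then
\begin{equation}\label{room}
\|G_v-F_{v,v}\|_a=O(|\alpha(v)-a|).
\end{equation}
Given (T1), condition (T2) then becomes $\|F_{v,v}-F_{v,u}\|_a=o(|v-u|^h)$. This covers H\"older hypotheses of order $\eta>h$, such as those of \cite{FLV,FLGLV}.

\section{Strong localisability}\label{strong}

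In this section $\alpha$ is continuous. When $a\geq1$ we shall use the following condition.
\begin{itemize}
\item (B) For some $\beta\in(a,2)$ and some neighbourhood $U$ of $u$, the $\beta$-stable process
\[
Z^\beta(v)=I_\beta\bigl(F_{v,v}\sg{\alpha(v)/\beta}\bigr)=J\bigl(\psi_v\sg{a/\beta}\bigr)
\]
is almost surely bounded on each countable subset of $U$.
\end{itemize}
It asks only for boundedness, and involves no rate.

\begin{prop}\label{path}
Suppose that $G_v\to G_u$ in $L^a$ as $v\to u$, that one of $Y$ and $Z$ has a c\`adl\`ag version near $u$, and that either $a<1$ or {\rm(B)} holds. Then $Y$, $Z$ and $W$ all have c\`adl\`ag versions near $u$, and that of $W$ is almost surely continuous at $u$.
\end{prop}

\begin{proof}
Let $U$ be a small compact interval around $u$, and $T$ a countable dense subset containing its endpoints. Let $R(v)=J(\varphi_v)$ be the one of $Y,Z$ that has a c\`adl\`ag version. Thus $\varphi_v=\psi_v\sg{p_v}$, with $p_v\geq a/2$ continuous in $v$.

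\medskip

{\bf First step: the large terms.} We adapt classical arguments for stable processes \cite[Chapter 10]{ST}. Changing the sign of $\gamma_i$ does not change the law of $R$. By taking the difference of the two processes, we see that $v\mapsto\varphi_v(P_i)$ has a c\`adl\`ag version, and so has $v\mapsto\psi_v(P_i)$. L\'evy's inequality \cite[Proposition 2.3]{LT}, applied conditionally on the $P_i$, gives
\[
1-\exp\bigl(-\n\{\sup_T|\varphi_v|>\lambda\}\bigr)=\P\bigl(\sup_i\sup_T|\varphi_v(P_i)|>\lambda\bigr)\leq2\P\bigl(\sup_T|R|>\lambda\bigr)<1
\]
for large $\lambda\geq1$. Put $\psi^*=\sup_T|\psi_v|$. Then $\n\{\psi^*>\lambda^{2/a}\}<\infty$, which means that $\sup_T|G_v|\in L^a$. Hence, for every $\eps>0$, almost surely only finitely many $i$ satisfy $\psi^*(P_i)>\eps$. The c\`adl\`ag version of $\psi_v(P_i)$ is bounded on $U$ by $\psi^*(P_i)$.

If $a<\beta<1$, then $\int\min(1,z^{a/\beta})\,\Lambda(dz)<\infty$. By (\ref{radial}), $\sum_i\psi^*(P_i)^{a/\beta}<\infty$ almost surely. So (B) holds automatically when $a<1$, and we may assume it from now on.

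\medskip

{\bf Second step: the small terms.} Write $\E_\gamma$ for expectation over the signs. Let $T'\subset U$ be countable. A bounded Rademacher process has an integrable supremum \cite[Section 4.3]{LT}, so $S=\E_\gamma\sup_{T'}|Z^\beta|$ is almost surely finite. We use the comparison theorem \cite[Theorem 4.12]{LT}: if $g$ is $L$-Lipschitz and $g(0)=0$, then
\begin{equation}\label{contr}
\E_\gamma\sup_v\Bigl|\sum_i\gamma_ig(w_i(v))\Bigr|\leq2L\,\E_\gamma\sup_v\Bigl|\sum_i\gamma_iw_i(v)\Bigr|.
\end{equation}

Let $3\eta=1-a/\beta$, and shrink $U$ so that $|\delta_v|\leq\eta$ on it. From $\phi_s(z)=z\log|z|\int_0^1|z|^{st}\,dt$ we see that, for $|s|\leq\eta$ and $0<|z|\leq1/2$, both $g=\phi_s$ and $g=\partial_s\phi_s$ satisfy
\[
|g(z)/z|+|g'(z)|\leq K|z|^{-2\eta}.
\]
For $\eps\leq1/4$, let $\chi_\eps(z)=\min(1,(2-|z|/\eps)_+)$. With $w=z\sg{a/\beta}$ we have $dz/dw=(\beta/a)|z|^{3\eta}$. Therefore $\chi_\eps g$, as a function of $w$, vanishes at $0$ and is $K\eps^\eta$-Lipschitz.

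Put $W_\eps(v)=J\bigl(((1-\chi_\eps)\phi_{\delta_v})(\psi_v)\bigr)$. Write $\phi_{\delta_v}=\phi_0+\int_0^{\delta_v}\partial_s\phi_s\,ds$, apply (\ref{contr}) to $\chi_\eps\phi_0$ and to each $\chi_\eps\partial_s\phi_s$, and integrate over $|s|\leq\eta$. We obtain
\[
\E_\gamma\sup_{v\in T'}|W(v)-W_\eps(v)|\leq K\eps^\eta S .
\]
Here one argues first with partial sums and finite subsets of $T'$, for which the expectation on the right of (\ref{contr}) is at most $S$ by Jensen's inequality, and then applies Fatou's lemma.

By the first step, $W_\eps$ has a version that is a finite sum of c\`adl\`ag functions. The choice $T'=T$ shows that these versions converge uniformly along $\eps=2^{-j}$, almost surely. The choice $T'=\{v\}$ shows that the limit is a version of $W$. It is continuous in probability at $u$ by Lemma \ref{nocancel}(a), hence almost surely continuous there. The assertion on $Y$ and $Z$ follows from (\ref{dec}).
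\end{proof}

\begin{theo}\label{thstrong}
Let $\alpha$ be continuous, $F_{u,u}\neq0$, and let $Y$ be $h$-localisable at $u$. Suppose that $\alpha(u)<1$ or that {\rm(B)} holds. Then $Y$ is strongly $h$-localisable at $u$ if and only if $Z$ has a c\`adl\`ag version near $u$ and $Z_r$ converges in law in $D(\R)$.
\end{theo}

\begin{proof}
By Theorem \ref{thmain}, (L1) and (L2) hold. Under either of the two properties, Proposition \ref{path} applies. Hence, almost surely and locally uniformly in $t$,
\[
Y_r(t)-Z_r(t)=r^{-h}\delta_{u+rt}W(u+rt)\to-\kappa(t)W(u)/a .
\]
This limit is continuous. So, along any sequence $r\to0$, $Y_r$ is tight if and only if $Z_r$ is \cite[Corollary VI.3.33]{JS}. Both converge in finite dimensional distributions, and the result follows.
\end{proof}

The threshold $\alpha(u)=1$ is exact, even among the fields covered by Theorem \ref{old}.

\begin{prop}
Let $1\leq a<2$ and $0<h<1$. There is a field satisfying the hypotheses of Theorem \ref{old} at $u=0$, with $\alpha(0)=a$, such that $X(\cdot,0)$ and $Z$ are strongly $h$-localisable at $0$, while $Y$ has continuous paths and is not strongly $h$-localisable at $0$.
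\end{prop}

\begin{proof}
Take $E=[0,2]$ with Lebesgue measure, $\varrho=2$ and $b=C_\alpha^{-1/\alpha}$. Let $U_n=[2\cdot4^{-n},3\cdot4^{-n}]$. Choose a $C^1$ function $\alpha$ with $\alpha(0)=a$ that takes a constant value $a_n>a$ on each $U_n$.

Cut $[0,1]$ into $N$ equal intervals $A_j$, and let $\Sigma(\beta,N)=\sum_j|I_\beta(\one_{A_j})|$. This is $N^{-1/\beta}$ times a sum of $N$ independent copies of $|I_\beta(\one_{[0,1]})|$. So $\E\Sigma(a_n,N)$ is a multiple of $N^{1-1/a_n}$, while $\Sigma(a,N)=O_\P(N^{1-1/a+\eta})$ for every $\eta>0$. By the law of large numbers we can choose $N_n$ so large that $\eps_n:=1/(n\E\Sigma(a_n,N_n))\leq1$ and, with probability at least $1-2^{-n}$,
\begin{equation}\label{blocks}
\frac1{2n}\leq\eps_n\Sigma(a_n,N_n)\leq\frac2n,\qquad\eps_n\Sigma(a,N_n)\leq4^{-n}.
\end{equation}
Let $g_n(t,\cdot)$ be a step function on the $N_n$ intervals, zero on $(1,2]$. We require that its vector of values be continuous in $t$, stay in $[-1,1]^{N_n}$, vanish for $t\notin U_n$, and visit every vertex of the cube. Set
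\[
f(t,v,x)=(1+|t|^h)\one_{(1,2]}(x)+\sum_n\eps_ng_n(t,x).
\]
This kernel is locally bounded and does not depend on $v$, so (\ref{oldcond}) holds.

The function $\beta\mapsto I_\beta(\one_{(1,2]})$ is a convergent Dirichlet series in $1/\beta$, hence almost surely smooth on $(0,2)$. So the contribution of $(1,2]$ to each of $X(t,0)$, $Z(t)$ and $Y(t)$ is continuous, and equals $(1+|t|^h)I_a(\one_{(1,2]})+O(|t|)$.

Almost surely (\ref{blocks}) holds for all large $n$. The contribution of $[0,1]$ to $X(t,0)$ and to $Z(t)$ is then continuous and $O(|t|)$, so these two processes are strongly $h$-localisable. Its contribution to $Y$ has maximum modulus $\eps_n\Sigma(a_n,N_n)$ on $U_n$. Thus $Y$ is continuous, but $\sup_{[2,3]}|Y_{4^{-n}}|\to\infty$.
\end{proof}

\section{Examples of localisable processes}\label{ex}

Let $L_a$ be the standard two-sided symmetric $a$-stable L\'evy motion. As in \cite{LGLV2}, the pointwise H\"older exponent of a function $g$ at $u$ is
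\[
\mathcal H_u(g)=\sup\{s\geq0:\ g(v)-g(u)=o(|v-u|^s)\}.
\]

{\it Multistable L\'evy motion} is obtained with Lebesgue measure on $E=[0,\infty)$, $b=1$ and $f(t,v,\cdot)=\one_{[0,t]}$. Here $L(v)=X(v,u)$ is an $a$-stable L\'evy motion, and $Z(v)=(C_{\alpha(v)}/C_a)^{1/a}L(v)$. So (\ref{dec}) becomes
\begin{equation}\label{levy}
Y(v)=L(v)+(\alpha(v)-a)\,\Xi(v),\qquad\Xi(v)=\ell(\alpha(v))L(v)-\frac{W(v)}{\alpha(v)},
\end{equation}
where $\ell(\beta)=((C_\beta/C_a)^{1/a}-1)/(\beta-a)$, extended by continuity at $\beta=a$. The variable $\Xi(u)=J\bigl(\psi_u(\ell(a)-a^{-1}\log|\psi_u|)\bigr)$ has an infinite L\'evy measure, so its law has no atom \cite[Theorem 27.4]{Sato}.

\begin{theo}[multistable L\'evy motion]
Let $\alpha:\R\to[\alpha_-,\alpha_+]$ be arbitrary, and let $u>0$.

{\rm(a)} $Y$ is $h$-localisable at $u$ if and only if {\rm(L1)} holds and either $h=1/a$, or $h<1/a$ and $\kappa\not\equiv0$. The local form is
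\[
Y'_u(t)=\one_{\{h=1/a\}}L_a(t)+\kappa(t)\,\Xi(u),
\]
with $L_a$ independent of $\Xi(u)$.

{\rm(b)} If $\alpha$ is continuous, then $Y$ has a c\`adl\`ag version near $u$, the localisability in {\rm(a)} is strong, and almost surely
\begin{equation}\label{holder}
\mathcal H_u(Y)=\min\bigl(1/\alpha(u),\,\mathcal H_u(\alpha)\bigr).
\end{equation}
\end{theo}

In the preprint version of \cite{LGLV2}, (\ref{holder}) is proved when $\alpha(u)<1$ and the two exponents differ, and when $\alpha(u)\geq1$ and $\alpha$ is $C^1$. It is conjectured there for $\alpha(u)\geq1$ in general. Note also that, for smooth $\alpha$ with $\alpha(u)=1$ and $\alpha'(u)\neq0$, the local form is a Cauchy process with an independent random drift.

\begin{proof}
(a) Theorem \ref{thmain} shows that (L1) is necessary. So is $h\leq1/a$, by (\ref{bigO}) and $\|G_v-G_u\|_a\geq K|v-u|^{1/a}$. Under these two conditions, (\ref{levy}) and Lemma \ref{nocancel}(a) give
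\[
Y_r(t)=r^{-h}\bigl(L(u+rt)-L(u)\bigr)+\kappa(t)\,\Xi(u)+o_\P(1).
\]
The first term has the law of $r^{1/a-h}L_a$. Remove from $\Xi(u)$ the points with $x>u-\sqrt r$. This changes it by $o_\P(1)$, and makes it independent of the first term for $|t|<r^{-1/2}$. We obtain the stated limit, which is zero only if $h<1/a$ and $\kappa\equiv0$.

(b) Both $Z$ and $Z^\beta(v)=C_{\alpha(v)}^{1/\beta}I_\beta(\one_{[0,v]})$ are L\'evy motions multiplied by continuous functions. So (B) holds and Proposition \ref{path} applies. Thus (\ref{levy}) holds between c\`adl\`ag versions, and almost surely $\Xi(v)\to\Xi(u)\neq0$ as $v\to u$. The error term in (a) then tends to $0$ locally uniformly, which gives strong localisability.

It is classical that $\mathcal H_u(L)=1/a$ almost surely \cite[Section 47]{Sato}. The second term in (\ref{levy}) has H\"older exponent $\mathcal H_u(\alpha)$. Hence $\mathcal H_u(Y)$ is at least the minimum in (\ref{holder}), with equality if the two exponents differ.

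It remains to prove that $\mathcal H_u(Y)\leq1/a$. For $v>u$, the points with $x\in(u,v]$ contribute to $Y(v)-Y(u)$ a symmetric $\alpha(v)$-stable variable of scale $(v-u)^{1/\alpha(v)}$, independent of the rest. Its density is at most $K(v-u)^{-1/\alpha(v)}$. For $s>1/a$ we get
\[
\P\bigl(|Y(v)-Y(u)|\leq(v-u)^s\bigr)\leq K(v-u)^{s-1/\alpha(v)}\to0\qquad(v\downarrow u),
\]
and so $\P(\mathcal H_u(Y)>s)=0$.
\end{proof}

{\it Linear multistable multifractional motion} is obtained with Lebesgue measure on $E=\R$, a function $H:\R\to(0,1)$, and
\[
f(t,v,\cdot)=g_{t,p(v)},\qquad g_{t,p}(x)=|t-x|^p-|x|^p,\qquad p(v)=H(v)-1/\alpha(v).
\]
With $h=H(u)$, the process $X(\cdot,u)$ is $b(u)L_{a,h}$, where $L_{a,h}$ is the well-balanced linear fractional stable motion. It is its own local form. For constant $\alpha$, a sufficient condition for localisability is in \cite[Theorem 5.1]{StT}.

\begin{theo}[linear multistable multifractional motion]
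Let $u\neq0$, $b(u)\neq0$ and $h=H(u)\neq1/\alpha(u)$. Let $H$ and $b$ be continuous at $u$. Then $Y$ is $h$-localisable at $u$ with local form $b(u)L_{a,h}$ if and only if
\[
|\alpha(v)-\alpha(u)|+|H(v)-H(u)|+|b(v)-b(u)|=o(|v-u|^h).
\]
\end{theo}

\begin{proof}
By Theorem \ref{thtransfer}, (T1) is necessary, so we assume it. Let $B=bC_\alpha^{1/\alpha}$, $p_0=p(u)$, and
\[
\lambda_v=\frac{B(v)-B(u)}{|v-u|^h},\qquad\mu_v=B(u)\,\frac{p(v)-p_0}{|v-u|^h}.
\]
Given (T1), the condition in the theorem says that $(\lambda_v,\mu_v)\to0$.

For $|p-p_0|\leq\eps/2$ and $j\leq2$, the function $|\partial_p^jg_{1,p}(x)|$ is at most $K(1+|x|^{p_0-\eps}+|1-x|^{p_0-\eps})$ on $|x|\leq2$, and at most $K|x|^{p_0-1+\eps}$ elsewhere. Since $0<h<1$, this bound belongs to $L^q$ for all $q$ near $a$ if $\eps$ is small. Moreover $g_{v,p}(x)=|v|^pg_{1,p}(x/v)$. Taylor's formula in $p$, the continuity of dilations in $L^a$, and (\ref{room}) now give, in $L^a$,
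\[
R_v:=\frac{G_v-F_{v,u}}{|v-u|^h}=\lambda_v\,g_{u,p_0}+\mu_v\,\partial_pg_{u,p_0}+o(1+|\lambda_v|+|\mu_v|).
\]
If $(\lambda_v,\mu_v)\to0$, then (T2) holds and Theorem \ref{thtransfer} applies.

Conversely, suppose that $Y'_u=b(u)L_{a,h}$. Put $A_v=(F_{v,u}-F_{u,u})/|v-u|^h$. By scaling, $\|A_v\|_a^a$ is a constant $A$, and the measure $|A_v|^a\,dx$ concentrates at $u$ as $v\to u$. Theorem \ref{thmain} gives $Z'_u=Y'_u$, so $\|A_v+R_v\|_a^a\to A$. In particular $R_v$ is bounded in $L^a$.

The functions $g_{u,p_0}$ and $\partial_pg_{u,p_0}$ are linearly independent: as $x\to+\infty$ they are equivalent to $-p_0ux^{p_0-1}$ and $-p_0ux^{p_0-1}\log x$. So $(\lambda_v,\mu_v)$ is bounded. Along a sequence where it converges, $R_v$ tends to the corresponding linear combination $R$. Splitting the integral between a small neighbourhood of $u$ and its complement, we get $\|A_v+R_v\|_a^a\to A+\|R\|_a^a$. Hence $R=0$, and $(\lambda_v,\mu_v)\to0$.
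\end{proof}

\end{document}
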